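\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OP}{\Omega_{\Phi}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Signed marks on Pisot tilings]{Signed marks on Pisot tilings and the Coincidence Rank Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pisot substitution, tiling space, coincidence rank}

\begin{abstract}
Barge showed that if a one-dimensional Pisot substitution has coincidence rank two, and its dilation has degree $d$ and odd norm, then the first rational cohomology of its tiling space has dimension at least $2d-1$. We give a short proof, which raises the bound to $2d$. Signed marks are placed on the tilings so that the two members of a two-point fiber over the maximal equicontinuous factor carry the same marks with opposite signs. The signs split each eigenfunction in half, and the halves supply $d$ further cohomology classes. The rank two case of the Coincidence Rank Conjecture follows in all degrees at once.
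\end{abstract}

\maketitle

\section{Introduction}

Tilings generated by a substitution are standard models of aperiodic order, and a basic problem is to decide which of them have pure point diffraction. For a substitution $\Phi$, this amounts to asking whether the translation action on the tiling space $\OP$ has pure discrete spectrum (\cite{LMS}). In dimension one there are nonzero eigenvalues exactly when the dilation $\lambda$ of $\Phi$ is a Pisot number (\cite{S1}). In that case the map $g$ from $\OP$ to its maximal equicontinuous factor is almost everywhere $cr(\Phi)$-to-one, for an integer $cr(\Phi)$ called the {\em coincidence rank}, and pure discrete spectrum is equivalent to $cr(\Phi)=1$ (\cite{BK}).

Write $H^1(\OP)$ for the first \v{C}ech cohomology with rational coefficients. Its dimension is at least the degree $d$ of $\lambda$. Barge, Bruin, Jones and Sadun \cite{BBJS} proposed that equality restricts the coincidence rank. Their {\bf Coincidence Rank Conjecture} reads:

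\begin{conjecture}\label{CRC}
For a one-dimensional Pisot substitution with $\dim H^1(\OP)=d$, some power of the norm of $\lambda$ is divisible by $cr(\Phi)$.
\end{conjecture}

When $\lambda$ is a unit this predicts pure discrete spectrum, and it is then known as the {\bf Homological Pisot Conjecture}. The survey \cite{ABBLS} describes the related Pisot conjectures.

The case $d=1$ of Conjecture \ref{CRC} is proved in \cite{BBJS}. Barge \cite{B} settled the case $cr(\Phi)=2$ by combining that result with the inequality $\dim H^1(\OP)\ge 2d-1$, which he proved for coincidence rank two and odd norm. His proof constructs a quotient substitution on stacks of tiles and shows that the quotient map is injective on cohomology. It then presents the quotient as a double cover of a third substitution tiling space and estimates the cohomology of the cover from its substitution matrix. We give a direct proof of a slightly stronger inequality (Theorem \ref{main} below).

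\begin{mainthm}
Let $\Phi$ be a one-dimensional substitution whose dilation is a Pisot number of degree $d$ and odd norm. If $cr(\Phi)=2$, then $\dim H^1(\OP)\ge 2d$.
\end{mainthm}

The idea can be seen in the substitution $a\mapsto aab$, $b\mapsto bba$, with unit tiles. The two tilings in a two-point fiber of $g$ differ by exchanging the letters. There is an eigenfunction $f:\OP\to\R/\Z$ that winds once around the circle across every tile. Let $h$ wind once across every $a$ tile and stay constant across every $b$ tile. The values of $h$ on the two tilings of the fiber add up to $f$, so $h$ winds at half the rate of $f$. If their classes were rationally dependent, $f$ would be homotopic to $2h$ and $1/2$ would be an eigenvalue, which it is not.

In general the letters are replaced by signed marks, which we construct in Section \ref{marks}. In Section \ref{cohomology} we use the marks to halve $d$ eigenfunctions. The whole argument takes place in $\OP$. Apart from standard facts, it uses only the two results of Barge and Kellendonk stated in Theorem \ref{tools}, which are also inputs to \cite{B}.

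Several of the ideas have earlier sources. The marks take the place of the stacks and the double cover of \cite{B}. Lemma \ref{rigid} adapts an argument from \cite{BSW} and \cite[\S3]{B}, in which a dense set of translations is played against strong regional proximality. The halving in Proposition \ref{half} is related to the construction, for $d=1$, of a set of measure $1/cr(\Phi)$ in \cite{BBJS}. The last step of the proof of Theorem \ref{main} is the argument of \cite{BKS} that the quotient of integer cohomology by the eigenvalue group is torsion free.

\section{Preliminaries}

As in \cite{B}, substitutions are primitive and non-periodic, with finitely many tile types. From now on $\Phi$ is one-dimensional with Pisot dilation $\lambda$ of degree $d$, and $\Omega:=\OP$. The space $\Omega$ is compact and connected, and the flow $T\mapsto T-t$ is minimal. The substitution acts on $\Omega$ as a homeomorphism, with $\Phi(T-t)=\Phi(T)-\lambda t$ (see \cite{AP}, \cite{S2}).

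Let $B_r[T]$ be the patch of tiles of $T$ that meet $[-r,r]$. It covers a neighborhood of $[-r,r]$, so $B_r[T]\subset S$ implies $B_r[S]=B_r[T]$. For $r\ge1$ we call the closed set $\{S\in\Omega:B_r[S]=B_r[T]\}$ a {\em cylinder} of radius $r$. For each $r$ there are finitely many patches $B_r[T]$ up to translation, and each recurs with bounded gaps in every tiling. We may therefore fix $L>0$ so that
\begin{equation}\label{rep}
\text{for all } S,T\in\Omega \text{ there is } t\in[-L,L] \text{ with } B_2[T-t]=B_2[S].
\end{equation}
If $B_1[S]=B_1[T]$, then $\Phi^k(S)$ and $\Phi^k(T)$ agree on $[-\lambda^k,\lambda^k]$. Hence, for any continuous map $G$ from $\Omega$ to $\R$ or to $\R/\Z$,
\begin{equation}\label{contract}
\sup\big\{|G(\Phi^k(S))-G(\Phi^k(T))| : B_1[S]=B_1[T]\big\}\to0 \quad\text{as } k\to\infty.
\end{equation}
On $\R/\Z$, the symbol $|\cdot|$ means distance to $0$.

An {\em eigenfunction} with {\em eigenvalue} $\alpha\in\R$ is a continuous map $f:\Omega\to\R/\Z$ with $f(T-t)=f(T)+\alpha t$ for all $T$ and $t$. The eigenvalues form a group $E$. Two tilings have the same image under the maximal equicontinuous factor map $g:\Omega\to\T_{max}$ if and only if all eigenfunctions agree on them (\cite[\S2.2]{BK}). Since $f\circ\Phi^{\pm1}$ is an eigenfunction with eigenvalue $\lambda^{\pm1}\alpha$, we have $\lambda E=E$, and $\Phi$ permutes the fibers of $g$. The coincidence rank is
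$$cr(\Phi)=\min\{\sharp g^{-1}(z):z\in\T_{max}\}.$$

The next two facts are proved in \cite{BK} for Meyer substitutions, a class that contains the Pisot substitutions (\cite{LS}). For (1) see Lemmas 2.10 and 2.14 and Theorem 5.4 of \cite{BK}, and for (2) see Theorems 3.4 and 5.6.

\begin{theorem}[Barge--Kellendonk]\label{tools}\
\begin{enumerate}
\item There is $\delta>0$ such that every fiber of $g$ contains $cr(\Phi)$ tilings at mutual distance at least $\delta$.
\item (Strong regional proximality.) If $g(T)=g(T')$ and $r>0$, there are $S,S'\in\Omega$ and $v\in\R$ with
$$B_r[S]=B_r[T],\qquad B_r[S']=B_r[T'],\qquad B_r[S-v]=B_r[S'-v].$$
\end{enumerate}
\end{theorem}

Finally, we identify $H^1(\Omega;\Z)$ with the group of homotopy classes of continuous maps $\Omega\to\R/\Z$ (Bruschlinsky's theorem; see \cite[\S3]{BKS}). A map represents $0$ exactly when it lifts to a continuous map $\Omega\to\R$. The group $H^1(\Omega;\Z)$ is torsion free, and its rank is $\dim H^1(\Omega)$.

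\section{Signed Marks}\label{marks}

For the rest of the paper we assume that $cr(\Phi)=2$. We call $T$ and $T'$ {\em twins} if $\{T,T'\}$ is a fiber of $g$ with exactly two elements. Twins exist, and translations and $\Phi^{\pm1}$ take twins to twins. By (1) of Theorem \ref{tools}, twins are at least $\delta$ apart.

\begin{lemma}\label{odd}
There is a continuous function $F:\Omega\to\R$ that equals $1$ on a nonempty open set and satisfies $F(T')=-F(T)$ for all twins $T,T'$.
\end{lemma}

\begin{proof}
Take twins $T_0,T_0'$ and disjoint open neighborhoods $U\ni T_0$ and $U'\ni T_0'$ of diameter less than $\delta$. The compact set $K:=g(\Omega\setminus(U\cup U'))$ does not contain $g(T_0)$. Choose a continuous $\varphi:\T_{max}\to[0,1]$ that is $0$ on $K$ and $1$ near $g(T_0)$. Let $F$ be $\varphi\circ g$ on $U$, $-\varphi\circ g$ on $U'$, and $0$ elsewhere. Then $F$ is continuous, because $\varphi\circ g$ vanishes off $U\cup U'$. If $T,T'$ are twins with $\varphi(g(T))\ne0$, then both lie in $U\cup U'$. Being at least $\delta$ apart, they lie one in $U$ and one in $U'$.
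\end{proof}

Put $F_k:=F\circ\Phi^k$. Let $V$ be the vector space of sequences of functions $[-L,L]\to\R$, modulo the sequences that converge uniformly to $0$. The {\em profile} of $T\in\Omega$ is the class $\gamma(T)\in V$ of the sequence
$$t\mapsto F_k(T-t)=F(\Phi^k(T)-\lambda^kt),\qquad k=1,2,\ldots.$$
It has three immediate properties.
\begin{itemize}
\item[(a)] $\gamma(T)$ depends only on $B_{L+1}[T]$. This follows from \eqref{contract}.
\item[(b)] $\gamma(T')=-\gamma(T)$ for twins $T,T'$. Indeed, $\Phi^k(T-t)$ and $\Phi^k(T'-t)$ are twins.
\item[(c)] $\gamma(T)\ne0$ for every $T$. Indeed, by minimality, every sufficiently long orbit segment meets the open set on which $F=1$.
\end{itemize}

\begin{lemma}\label{rigid}
If $T\in\Omega$ and $0<|\epsilon|\le1$, then $\gamma(T-\epsilon)\ne\gamma(T)$.
\end{lemma}

\begin{proof}
Consider the subgroup
$$P:=\Big\{w\in\R:\ \sup_{S\in\Omega}|F_k(S-w)-F_k(S)|\to0\text{ as }k\to\infty\Big\}$$
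of $\R$. Translation by an element of $P$ preserves all profiles. Also $\lambda^{-1}P\subset P$, since $F_k(S-\lambda^{-1}w)=F_{k-1}(\Phi(S)-w)$. So $P$ is either trivial or dense.

Suppose that $\gamma(T-\epsilon)=\gamma(T)$. Given $S\in\Omega$, choose $t$ as in \eqref{rep}. Then $B_1[S]=B_1[T-t]$ and $B_1[S-\epsilon]=B_1[T-t-\epsilon]$. By \eqref{contract},
$$F_k(S-\epsilon)-F_k(S)=F_k(T-\epsilon-t)-F_k(T-t)+o(1)=o(1),$$
uniformly in $S$. Thus $\epsilon\in P$, and $P$ is dense.

Now apply (2) of Theorem \ref{tools} to twins $T_0,T_0'$, with $r=L+2$, to obtain $S,S'$ and $v$. Choose $w\in P$ with $|w-v|\le1$, so that $B_{L+1}[S-w]=B_{L+1}[S'-w]$. By (a),
$$\gamma(T_0)=\gamma(S)=\gamma(S-w)=\gamma(S'-w)=\gamma(S')=\gamma(T_0').$$
This contradicts (b) and (c).
\end{proof}

\begin{prop}\label{signs}
There are disjoint nonempty sets $X^+,X^-\subset\Omega$, each a finite union of cylinders, such that $T\in X^+\Longleftrightarrow T'\in X^-$ for all twins $T,T'$.
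\end{prop}

\begin{proof}
Take twins $T_0,T_0'$ and let $X^{\pm}:=\{T:\gamma(T)=\pm\gamma(T_0)\}$. By (b) and (c), these sets are nonempty and disjoint, and they have the stated property for twins. By (a), each is a union of cylinders of radius $L+1$.

The patches $B_{L+1}[T]$ lie in a bounded interval and fall into finitely many translation classes. So if $X^+$ or $X^-$ contained infinitely many such cylinders, it would contain tilings $S,T$ with $B_{L+1}[S]=B_{L+1}[T]-\epsilon$ and $0<|\epsilon|\le1$. Then $B_{L+1}[S]\subset T-\epsilon$, so $\gamma(T-\epsilon)=\gamma(S)=\gamma(T)$, contrary to Lemma \ref{rigid}.
\end{proof}

Let $X:=X^+\cup X^-$. We call $t$ a {\em mark} of $T$ if $T-t\in X$, and we give it the sign $\pm$ if $T-t\in X^{\pm}$. Thus twins have the same marks, with opposite signs.

Since $X$ is a nonempty finite union of cylinders, the marks are determined by the local pattern, occupy finitely many positions in each tile type, and occur with bounded gaps. The first positive mark $\rho(T)$ is therefore a locally constant function of $T\in X$. The map $(T,s)\mapsto T-s$ identifies $\Omega$ with the compact space $\{(T,s):T\in X,\ 0\le s\le\rho(T)\}$, with each $(T,\rho(T))$ glued to $(T-\rho(T),0)$.

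\section{Eigenvalues and Cohomology}\label{cohomology}

The signs allow us to share the winding of an eigenfunction between two twins.

\begin{prop}\label{half}
For each $\alpha\in E$ there is a continuous map $h:\Omega\to\R/\Z$ such that, for all twins $T,T'$,
$$h(T-t)+h(T'-t)\equiv\alpha t+b(t)\pmod 1,$$
where $b:\R\to\R$ is a bounded continuous function depending on the twins.
\end{prop}

\begin{proof}
Let $f$ be an eigenfunction for $\alpha$, and let $X$ be a union of $m$ cylinders. By \eqref{contract}, there is $k$ such that $f\circ\Phi^k$ maps each of these cylinders into an arc of length less than $1/m$. Then $e:=f\circ\Phi^k$ is an eigenfunction with eigenvalue $\beta:=\lambda^k\alpha$, and $e(X)$ omits a point of the circle. Cutting the circle at that point gives a continuous lift $\theta:X\to\R$ of $e|_X$ with values in an open interval of length one. Since $e$ agrees on twins, so does $\theta$.

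For $T\in X$ put
$$n(T):=\beta\rho(T)+\theta(T)-\theta(T-\rho(T)).$$
This is continuous in $T$, and it is an integer by the eigenvalue equation. For $T\in X$ and $0\le s\le\rho(T)$ define
$$h_0(T-s):=\begin{cases} n(T)\,s/\rho(T) \bmod 1&\text{if }T\in X^+,\\ 0&\text{if }T\in X^-.\end{cases}$$
Both formulas give $0$ at $s=0$ and at $s=\rho(T)$, so $h_0:\Omega\to\R/\Z$ is well defined and continuous.

Let $T,T'$ be twins, with marks $\cdots<t_j<t_{j+1}<\cdots$. Put $\theta_j:=\theta(T-t_j)=\theta(T'-t_j)$, and let $\bar\theta:\R\to\R$ be the bounded piecewise linear function that interpolates the values $\bar\theta(t_j)=\theta_j$. The tilings $T-t_j$ and $T'-t_j$ have the same value of $n$, and exactly one of them lies in $X^+$. So, for $t_j\le t\le t_{j+1}$ and modulo $1$,
\begin{align*}
h_0(T-t)+h_0(T'-t)&\equiv\big(\beta(t_{j+1}-t_j)+\theta_j-\theta_{j+1}\big)\frac{t-t_j}{t_{j+1}-t_j}\\
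&=\beta(t-t_j)+\theta_j-\bar\theta(t)\\
&\equiv\beta t+e(T)-\bar\theta(t).
\end{align*}
Thus $h_0$ has the required property for $\beta$. Since $\Phi^{-k}$ takes twins to twins and divides translations by $\lambda^k$, the map $h:=h_0\circ\Phi^{-k}$ has it for $\alpha$.
\end{proof}

The parity of the norm enters only in the next lemma. Its proof is the usual linear recurrence argument for eigenvalues of substitutions (compare \cite{S1}).

\begin{lemma}\label{basis}
If the norm of $\lambda$ is odd, there are rationally independent $\alpha_1,\ldots,\alpha_d\in E$ such that, for integers $a_i$, we have $\frac12\sum a_i\alpha_i\in E$ only when every $a_i$ is even.
\end{lemma}

\begin{proof}
The map $g$ has a finite fiber, so it is not constant, and $E\ne0$. Since $\lambda E=E$, the rank of $E$ is at least $d$.

Let $x^d+q_{d-1}x^{d-1}+\cdots+q_0$ be the minimal polynomial of $\lambda$, so that $q_0$ is odd. Fix $T\in\Omega$ and $v\ne0$ with $B_1[T-v]=B_1[T]$. For $\alpha\in E$, apply \eqref{contract} to an eigenfunction for $\alpha$. This gives integers $n_k$ with $\alpha v\lambda^k-n_k\to0$. The integers $n_{k+d}+q_{d-1}n_{k+d-1}+\cdots+q_0n_k$ then tend to $0$, so they vanish for large $k$. Running this recurrence backwards, we find a unique solution $(m_k)_{k\ge0}$ of it in $\Z[1/q_0]$ with $m_k=n_k$ for large $k$. The map $\alpha\mapsto(m_0,\ldots,m_{d-1})$ is additive, and it is injective because $\alpha v=\lim m_k/\lambda^k$.

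We may thus regard $E$ as a subgroup of $\Z[1/q_0]^d$ of rank $d$. Then $E\cap\Z^d$ is free of rank $d$; let $\alpha_1,\ldots,\alpha_d$ be a basis. If $\frac12\sum a_i\alpha_i$ belongs to $E$, it lies in $\Z[1/q_0]^d\cap\frac12\Z^d=\Z^d$. So it belongs to $E\cap\Z^d$, and every $a_i$ is even.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi$ be a one-dimensional substitution whose dilation is a Pisot number of degree $d$ and odd norm. If $cr(\Phi)=2$, then $\dim H^1(\OP)\ge2d$.
\end{theorem}

\begin{proof}
Take $\alpha_1,\ldots,\alpha_d$ from Lemma \ref{basis}. Let $f_i$ be an eigenfunction for $\alpha_i$, and let $h_i$ be the map given by Proposition \ref{half} for $\alpha_i$. We show that the classes of these $2d$ maps are linearly independent in $H^1(\Omega;\Z)$.

If they are not, there are integers $a_i,b_i$, not all zero, and a continuous $u:\Omega\to\R$ with
\begin{equation}\label{relation}
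\sum a_if_i+\sum b_ih_i\equiv u\pmod 1.
\end{equation}
Since $H^1(\Omega;\Z)$ is torsion free, we may assume that the $2d$ coefficients are not all even.

Choose twins $T,T'$, evaluate \eqref{relation} at $T-t$ and at $T'-t$, and add. We find that $t\sum(2a_i+b_i)\alpha_i$ is congruent modulo $1$ to a bounded continuous function of $t$. Two continuous functions on $\R$ that are congruent modulo $1$ differ by a constant, so $\sum(2a_i+b_i)\alpha_i=0$. Hence $b_i=-2a_i$ for all $i$.

Now put $e:=\sum a_ih_i+u/2:\Omega\to\R/\Z$ and $\alpha:=\sum a_i\alpha_i$. By \eqref{relation}, $2e=\sum a_if_i$, which is an eigenfunction for $\alpha$. For each $S\in\Omega$, the continuous map
$$t\mapsto e(S-t)-e(S)-\alpha t/2$$
therefore takes values in $\{0,\frac12\}\subset\R/\Z$. It vanishes at $t=0$, so it vanishes identically. Thus $\alpha/2\in E$, and every $a_i$ is even by Lemma \ref{basis}. The $b_i=-2a_i$ are even as well, a contradiction.
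\end{proof}

In particular, we recover Barge's bound $2d-1$. Since $2d>d$ even when $d=1$, the two consequences below, both due to \cite{B}, no longer require a separate treatment of degree one.

\begin{corollary}
If $cr(\Phi)=2$ and $\dim H^1(\OP)=d$, then the norm of $\lambda$ is even. Hence Conjecture \ref{CRC} holds for coincidence rank two.
\end{corollary}

\begin{corollary}
A substitution for which the Homological Pisot Conjecture fails has coincidence rank at least three.
\end{corollary}

\end{document}
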